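\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Wb}{\mathbb W}
\newcommand{\Xb}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
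\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ve}{\boldsymbol v}
\newcommand{\ue}{\boldsymbol u}
\newcommand{\we}{\boldsymbol w}
\newcommand{\je}{\boldsymbol j}
\newcommand{\qe}{\boldsymbol q}
\newcommand{\one}{\mathbf 1}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\title[Compressible viscoelastic fluids without stress diffusion]{Global weak solutions for three-dimensional flows of compressible rate-type viscoelastic fluids without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35Q35, 76A10, 76N10}
\keywords{compressible viscoelastic fluid; Giesekus; FENE-P; Phan-Thien--Tanner; weak solution; large data}

\begin{document}

\begin{abstract}
We show that the equations of a barotropic compressible viscoelastic fluid of rate type have a global weak solution in a bounded three-dimensional domain for all data of finite energy, vacuum included. The conformation tensor $\B$ is a full matrix, its equation contains no diffusion, and the objective derivative may be any member of the Gordon--Schowalter family. The result covers the Giesekus, FENE-P and Phan-Thien--Tanner models, provided that the pressure grows like $\vr^\gamma$ with $\gamma>3$. The proof does not use the effective viscous flux. We remove the kinetic energy from the local energy inequality by averaging over small balls. We then measure the joint oscillations of $\vr$ and $\B$ by a function that is quadratic near the mean state and equals the free energy far from it.
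\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to construct weak solutions, for data of any size and on time intervals of any length, to equations describing compressible viscoelastic fluids of rate type. Such solutions are known for compressible Newtonian fluids \cite{Lions,FNP} and for some incompressible viscoelastic fluids \cite{M11,BLM}. For fluids that are both compressible and viscoelastic, the published theory either adds a diffusion term to the equation for the elastic stress or replaces that stress by a scalar. We do neither.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and $Q:=(0,T)\times\Omega$. For a matrix $\G$ with symmetric part $\D$ and antisymmetric part $\Wb$, put
\[
\cL(\G)\B:=a(\D\B+\B\D)+\Wb\B-\B\Wb,\qquad
\Sb(\G):=2\nu\D+(\lambda-\tfrac23\nu)(\tr\G)\I,
\]
where $a\in\R$, $\nu>0$ and $\lambda\ge0$ are constants. The unknowns are the density $\vr\ge0$, the velocity $\ve$ and a symmetric positive definite tensor $\B$. They are to satisfy, in $Q$,
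\begin{align}
\pp_t\vr+\Div(\vr\ve)&=0,\label{mass}\\
\pp_t(\vr\ve)+\Div(\vr\ve\otimes\ve)&=\Div\T,\label{mom}\\
\pp_t\B+(\ve\cdot\nn)\B&=\cL(\nn\ve)\B-\cR(\B),\label{BB}
\end{align}
with the Cauchy stress
\begin{equation}\label{stress}
\T=\Sb(\nn\ve)+\M,\qquad \M:=-p(\vr)\I+\vr\,\K(\B),\qquad \K(\B):=2a\,\B\,\psi'(\B),
\end{equation}
and with the boundary and initial conditions
\begin{equation}\label{data}
\ve=\boldsymbol0\ \text{ on }(0,T)\times\pp\Omega,\qquad
(\vr,\vr\ve,\B)|_{t=0}=(\vr_0,\vr_0\ve_0,\B_0).
\end{equation}
The pressure $p$, the elastic free energy per unit mass $\psi$ and the relaxation law $\cR$ are given. In informal terms, we prove the following.

\smallskip
{\it Suppose that $p$ grows like $\vr^\gamma$ with $\gamma>3$, and that $\psi$ and $\cR$ belong to a class containing the Giesekus, FENE-P and Phan-Thien--Tanner models. Then every initial state of finite energy gives rise to a global weak solution of \eqref{mass}--\eqref{data}.}
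\smallskip

The precise statement is in Section~\ref{secmain}. The rest of this section describes the admissible models and the energy balance behind the notion of solution.

\subsection{Physical background and admissible models}\label{models}
We make three assumptions. Here and below, $c$ and $C$ denote positive constants.
\begin{itemize}
\item[(A1)] $p\in C([0,\infty))\cap C^1((0,\infty))$ and $c\vr^\gamma-C\le p(\vr)\le C(1+\vr^\gamma)$ for some $\gamma>3$.
\item[(A2)] $\cO$ is a nonempty open convex set of symmetric positive definite $3\times3$ matrices. The function $\psi\in C^2(\cO)$ is nonnegative and has compact sublevel sets. Both $\cO$ and $\psi$ are invariant under orthogonal conjugation, and $\cR\in C^1(\cO;\R^{3\times3}_{\rm sym})$.
\item[(A3)] The rate of dissipation $\xi:=\cR\cdot\psi'$ is nonnegative, and on $\cO$
\[
|\B|\le C(1+\psi),\qquad |\K|\le C(1+\psi+\xi^{\frac12}),\qquad
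\psi^{\frac32}+|\B|^2+|\cR|\le C(1+\xi).
\]
\end{itemize}
Assumption (A1) admits the stiff equations of state of Tait type that are used for liquids ($\gamma\approx7$ for water). The value $a=1$ gives the upper convected derivative, and $a\in[-1,1]$ gives the Gordon--Schowalter family. In the following examples $a$ is arbitrary, $\mu,\alpha_1,\alpha_2>0$, and $b_1,b_2,b_3$ are the eigenvalues of $\B$.

\smallskip
\emph{(a) The Giesekus model and its stiffened variant.} Let $\cO$ be the whole positive definite cone, let $\beta\in[0,1)$, and set
\begin{equation}\label{helm}
\begin{aligned}
\psi&=\mu\big((1-\beta)(\tr\B-3-\ln\det\B)+\tfrac\beta2|\B-\I|^2\big),\\
\cR&=\alpha_1(\B-\I)+\alpha_2(\B^2-\B).
\end{aligned}
\end{equation}
For $\beta=0$ this is the Giesekus model with any mobility in $(0,1)$. The free energy with $\beta>0$ is due to Bathory, Bul\'\i\v cek and M\'alek \cite{BBM}. We have
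\[
\xi=\mu\sum_i(b_i-1)^2(\alpha_1+\alpha_2b_i)\big((1-\beta)b_i^{-1}+\beta\big).
\]
Hence $1+\xi\ge c(|\B^{-1}|+|\B|^2+\beta|\B|^3)$. Since also $|\K|\le C(1+\psi)$, (A3) holds.

\smallskip
\emph{(b) The FENE-P model.} Restrict the cone by $\tr\B<L$, put $f=(1-\tr\B/L)^{-1}$, and take $\psi=\mu(L\ln f-\ln\det\B)+C$ and $\cR=\alpha_1(f\B-\I)$. Then $\K=2a\mu(f\B-\I)$ and $\xi=\mu\alpha_1\sum_i(fb_i-1)^2/b_i$. Thus $1+\xi\ge c(f^2+|\B^{-1}|)$, which gives (A3).

\smallskip
\emph{(c) The Phan-Thien--Tanner models.} Take $\psi$ from \eqref{helm} with $\beta=0$, and $\cR=\alpha_1f\,(\B-\I)$. Here either $f=e^{\alpha_2(\tr\B-3)}$, or $f=1+\alpha_2(\tr\B-3)$ with $\alpha_2<\frac13$. Then $1+\xi\ge c(|\B^{-1}|+f|\B|)$, and (A3) follows again.

\subsection{Thermodynamical structure of the model}
The form of $\K$ is forced by the choice of $\psi$, by the argument given in \cite{BBM} for \eqref{helm}. Since $\psi$ is isotropic, $\psi'(\B)$ commutes with $\B$. Therefore $\K$ is symmetric and
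\begin{equation}\label{key}
\psi'(\B)\cdot\cL(\G)\B=\K(\B)\cdot\G\qquad\text{for all }\G\in\R^{3\times3}.
\end{equation}
Whatever the value of $a$, the terms coming from the objective derivative thus add up to the power of the elastic stress.

Let $P(\vr):=\vr\int_1^\vr p(z)z^{-2}\,dz$. This function extends continuously to $\vr=0$ and satisfies $\vr P'-P=p$. We write
\[
U:=(\vr,\B)\in\cU:=(0,\infty)\times\cO,\qquad E(U):=P(\vr)+\vr\psi(\B)
\]
for the state of the material and its free energy per unit volume. By \eqref{mass}, \eqref{BB} and \eqref{key}, smooth solutions satisfy
\begin{equation}\label{free}
\pp_tE+\Div(E\ve)=\M\cdot\nn\ve-\vr\xi.
\end{equation}

\subsection{The energy balance and the notion of solution}
Adding \eqref{free} to the balance of kinetic energy and integrating over $\Omega$ gives
\begin{equation}\label{formal}
\frac{d}{dt}\int_\Omega\big(\tfrac12\vr|\ve|^2+E\big)+\int_\Omega\big(\Sb(\nn\ve)\cdot\nn\ve+\vr\xi\big)=0.
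\end{equation}
This bounds $\nn\ve$ and $\sqrt\vr\,\B$ in $L^2(Q)$. The tensor $\B$ has no meaning in vacuum, so \eqref{BB} must be multiplied by a weight $b(\vr)$ with $b(0)=0$. A weight such as $\vr/(1+\vr)$ makes every term integrable. The weight $b(\vr)=\vr$ requires a little more, and the quadratic term in \eqref{helm} is one way to provide it.

\subsection{Notation}
Lebesgue, Sobolev and Bochner spaces have their usual symbols, and $L^qL^r$ abbreviates $L^q(0,T;L^r(\Omega))$. The mean value is denoted by $\fint$, and $B_r(x)$ is a ball in $\R^3$. Densities and velocities are extended by zero outside $\Omega$. We regard $\cU$ as an open subset of $\R^7$. In vacuum, functions from $C_c(\cU)$ and all terms containing a weight $b(\vr)$ or $\vr b'(\vr)$ are set equal to zero.

We say that $\pp_tf+\Div\qe\le h$ holds \emph{weakly with initial value $f_0$} if
\[
-\int_Q(f\pp_t\varphi+\qe\cdot\nn\varphi)-\int_\Omega f_0\varphi(0)\le\int_Qh\varphi
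\qquad\text{for all }0\le\varphi\in C_c^\infty([0,T)\times\Omega).
\]
Equations are understood in the same way. Unless stated otherwise, $f_0$ is obtained by inserting the data \eqref{data} into the expression for $f$.

\section{Weak solutions and their existence}\label{secmain}

We consider measurable data $\vr_0\ge0$, $\ve_0$ and $\B_0:\Omega\to\cO$ such that
\begin{equation}\label{finite}
\int_\Omega\big(\vr_0^\gamma+\vr_0|\ve_0|^2+\vr_0\psi(\B_0)\big)<\infty.
\end{equation}

\begin{definition*}
A measurable triple $(\vr,\ve,\B):Q\to[0,\infty)\times\R^3\times\cO$ is a weak solution of \eqref{mass}--\eqref{data} if
\[
\ve\in L^2(0,T;W_0^{1,2}(\Omega)),\qquad
\vr^\gamma,\ \vr|\ve|^2,\ \vr\psi(\B)\in L^\infty L^1,\qquad \vr\xi(\B)\in L^1(Q),
\]
and the following equations hold weakly with the prescribed initial values:
\begin{itemize}
\item[(i)] equations \eqref{mass} and \eqref{mom}, with $\T$ given by \eqref{stress};
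\item[(ii)] for every $b\in C^1((0,\infty))$ with $|b(z)|+|zb'(z)|\le C\min\{z,\sqrt z\}$,
\begin{multline}\label{eqB}
\pp_t(b(\vr)\B)+\Div(b(\vr)\B\otimes\ve)\\
=(b(\vr)-\vr b'(\vr))\B\Div\ve+b(\vr)\big(\cL(\nn\ve)\B-\cR(\B)\big);
\end{multline}
\item[(iii)] for every $g\in C^1_c(\cU)$, evaluated at $(\vr,\B)$,
\begin{equation}\label{eqg}
\pp_tg+\Div(g\ve)=(g-\vr\pp_\vr g)\Div\ve+\pp_\B g\cdot\big(\cL(\nn\ve)\B-\cR(\B)\big).
\end{equation}
\end{itemize}
The solution obeys the energy inequality if, for almost all $t\in(0,T)$,
\begin{equation}\label{EN}
\int_\Omega\big(\tfrac12\vr|\ve|^2+E\big)(t)+\int_0^t\!\!\int_\Omega\big(\Sb(\nn\ve)\cdot\nn\ve+\vr\xi\big)
\le\int_\Omega\big(\tfrac12\vr_0|\ve_0|^2+E(U_0)\big).
\end{equation}
\end{definition*}

\begin{theorem*}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$, $a\in\R$, $\nu>0$ and $\lambda\ge0$. Assume {\rm(A1)--(A3)} and \eqref{finite}. Then \eqref{mass}--\eqref{data} has a weak solution that obeys the energy inequality and has $\vr\in L^m(Q)$ for some $m>\frac43\gamma$.

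If in addition $|\B|^3\le C(1+\xi)$ on $\cO$, then $\vr\B\in L^2(Q)$ and \eqref{eqB} holds also with $b(\vr)=\vr$.
\end{theorem*}

The last condition is met by \eqref{helm} with $\beta>0$, by the FENE-P model and by the exponential Phan-Thien--Tanner model.

The main obstacle is compactness. Nothing controls the derivatives of $\vr$ or $\B$, and oscillations of either one produce oscillations of $\nn\ve$, which act back on both. In \cite{BBM}, compactness of $\B$ comes from joining a quadratic term to the usual free energy. The identity \eqref{key} then disposes of the objective derivative, while the quadratic term, together with the stress diffusion, controls $\nn\B$. We also pair a free energy with a quadratic term, but do so to measure oscillations. Our function has the form
\begin{equation}\label{Phi}
\Phi(U,V)=\chi_0(U)|U-V|^2+(1-\chi_0(U))E(U),
\end{equation}
where $\chi_0$ is a cut-off and $V$ is a mean value of an oscillating sequence. Near $V$, the quadratic term only needs the equations to be locally Lipschitz. Far from $V$, no estimate of the stretching terms is available, and \eqref{key} cancels them.

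The second obstacle lies in this cancellation. It calls for testing the limiting momentum equation by $\ve$, but neither $p(\vr)\Div\ve$ nor $\vr\K\cdot\nn\ve$ is known to be integrable. We therefore average the balance laws over a ball of radius $r$ and subtract the kinetic energy of the mean motion. What remains of the kinetic energy is $O(r^2)$ at almost every point outside vacuum. After a truncation, the limit $r\to0$ yields an inequality for the free energy alone (Lemma~\ref{Lfree}).

For incompressible fluids without stress diffusion, Lions and Masmoudi \cite{LM} treated the corotational case. Masmoudi \cite{M11,M13} showed how compactness propagates in the FENE-P, Giesekus, Phan-Thien--Tanner and FENE dumbbell models. Complete existence proofs for three-dimensional Giesekus fluids were given in \cite{BLM} and, with heat conduction, in \cite{BLW}. For compressible fluids, stress diffusion is assumed in \cite{BLS} (Oldroyd-B in two dimensions), in \cite{BS} (FENE-P), in \cite{BFM} (a scalar elastic variable) and in \cite{LP2} (Oldroyd-B in three dimensions, with a shear-thickening viscosity that keeps $\Div\ve$ bounded). The closest result without diffusion is that of Lu and Pokorn\'y \cite{LP1}. It concerns a corotational derivative and a stress that is a multiple of $\I$, so that the elastic stress acts as an additional pressure. We know of no published large-data existence theorem for a compressible Giesekus, FENE-P or Phan-Thien--Tanner fluid without stress diffusion, even in two dimensions.

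Several of our tools have precedents. Controlling an oscillation defect by the defect of the viscous dissipation, and then applying Gronwall's lemma along the flow, is the strategy of \cite{M11,M13}. Bresch and Burtea \cite{BB} used an energy identity in place of the effective viscous flux for the compressible Stokes system. Comparing a Young measure with a single state through an energy is familiar from weak-strong uniqueness \cite{BDS}. The averaged balance laws are the density-weighted (Favre) filtering of turbulence theory, see \cite{Aluie} and compare \cite{DR}. The calculus along the flow is that of DiPerna and Lions \cite{DL}.

\begin{remark*}
We add three comments on the scope of the Theorem.
\begin{itemize}
\item[(i)] The pressure need not be monotone, and $\psi$ need not be convex.
\item[(ii)] The restriction $\gamma>3$ makes the flux of the total energy integrable. We do not reach the range $\frac32<\gamma\le3$, which is known for Newtonian fluids \cite{FNP}.
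\item[(iii)] Assumption (A3) excludes the endpoints $\alpha_1=0$ and $\alpha_2=0$ in \eqref{helm}. In particular, we make no claim about the Oldroyd-B model.
\end{itemize}
\end{remark*}

\section{Proof of the Theorem}

Adding a constant to $P$ and subtracting it from $p$ changes neither the problem nor the identity $\vr P'-P=p$. We may thus assume $P\ge1$. Then
\begin{equation}\label{growth}
E\ge1,\qquad \vr^\gamma+|p|\le CE,\qquad |\M|\le C(E+\vr\xi^{\frac12}).
\end{equation}
Since $\gamma>3$, we can fix $\theta$ and $m$ with
\begin{equation}\label{theta}
\tfrac\gamma3<\theta\le\min\{\tfrac{2\gamma}3-1,\tfrac{\gamma-1}2\},\qquad \tfrac43\gamma<m<\gamma+\theta.
\end{equation}
For $\delta\in[0,1]$, which we suppress in the notation, define
\begin{align*}
s(U)&:=\delta\vr^{1+\theta},& F(U,\G)&:=\big(-\vr\tr\G-s,\ \cL(\G)\B-\cR(\B)\big),\\
\Xi(U)&:=\vr\xi+\delta\vr^\theta(E+p),& W(U,\G)&:=\M\cdot\G-E\tr\G-\Xi.
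\end{align*}
By (A1), $\Xi\ge\vr\xi+c\delta\vr^{\gamma+\theta}-C\delta$. The relations $\vr\pp_\vr E=E+p$, \eqref{key} and \eqref{growth}, with Young's inequality, give
\begin{equation}\label{W}
E'(U)\cdot F(U,\G)=W(U,\G),\qquad W(U,\G)\le C(1+|\G|^2)E(U).
\end{equation}
We shall also use the local form of Korn's inequality,
\begin{equation}\label{korn}
\Sb(\nn\we)\cdot\nn\we\ge\nu|\nn\we|^2+\nu\Div\big((\we\cdot\nn)\we-\we\Div\we\big).
\end{equation}
It holds for $\we\in W^{1,2}$ because the divergence equals $\tr((\nn\we)^2)-(\Div\we)^2$.

The approximation has two parameters. A hyperviscosity of size $\eps$ makes the solutions regular, so that they satisfy a local energy balance. The absorption $s$, of size $\delta$, improves the integrability of the density. Section~\ref{secomp} contains a compactness statement, which is used twice. For fixed $\delta$ it removes the hyperviscosity, after which the pressure can be estimated independently of $\delta$. Applied to a diagonal sequence, it then removes both parameters.

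\subsection{Galerkin approximation}\label{secgal}
Choose $U_0^\eps\in C^1(\overline\Omega;\cU)$ and $\ve_0^\eps\in C_c^\infty(\Omega)$ such that, as $\eps\to0$,
\begin{gather*}
\vr_0^\eps\to\vr_0\text{ in }L^\gamma,\qquad \B_0^\eps\to\B_0\text{ in measure on }\{\vr_0>0\},\\
E(U_0^\eps)\to E(U_0)\text{ in }L^1,\qquad \sqrt{\vr_0^\eps}\,\ve_0^\eps\to\sqrt{\vr_0}\,\ve_0\text{ in }L^2.
\end{gather*}
To obtain them, fix $\B_\sharp\in\cO$ and replace $(\vr_0,\B_0,\ve_0)$ by $(1/k,\B_\sharp,\boldsymbol0)$ wherever $\vr_0+\vr_0^{-1}+\psi(\B_0)+|\ve_0|>k$, outside $\Omega$, and within distance $1/k$ of $\pp\Omega$. Then mollify, using the convexity of $\cU$, and take a diagonal sequence.

Fix $\eps,\delta\in(0,1]$ and put $X:=W_0^{4,2}(\Omega;\R^3)$, which embeds into $C^2(\R^3)$. With the above data, we solve
\begin{gather}
\pp_tU+(\ve\cdot\nn)U=F(U,\nn\ve),\label{ap1}\\
\int_\Omega\big(\vr(\pp_t\ve+(\ve\cdot\nn)\ve)\cdot\we+\T\cdot\nn\we+\eps\nn^4\ve\cdot\nn^4\we\big)=0\quad\text{for all }\we\in X.\label{ap2}
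\end{gather}

For a given $\ve\in L^2(0,T;X)$, equation \eqref{ap1} is an ordinary differential equation along characteristics. Its first component bounds $\vr$ from above, and then from below. By \eqref{key} and (A3), the derivative of $\psi(\B)$ along characteristics is
\[
\K\cdot\nn\ve-\xi\le C(1+|\nn\ve|^2)(1+\psi).
\]
Hence $U$ exists on $[0,T]$ and stays in a compact subset of $\cU$. By Gronwall's lemma, it is Lipschitz in $x$. The compact set and the Lipschitz constant depend on $\ve$ only through $\norm{\ve}_{L^2(0,T;X)}$. On bounded subsets of $L^2(0,T;X)$, the map $\ve\mapsto U$ is continuous from $L^2(0,T;C^1)$ to $C(\overline Q)$.

Let $X_k$ be increasing finite-dimensional subspaces of $X$ that contain $\ve_0^\eps$ and have dense union. Restrict \eqref{ap2} to $\ve(t),\we\in X_k$. The mass matrix is positive definite, so Schauder's theorem gives a solution on a short time interval. Taking $\we=\ve$ and using \eqref{W}, we find
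\begin{equation}\label{apen}
\frac d{dt}\int_\Omega\big(\tfrac12\vr|\ve|^2+E\big)+\int_\Omega\big(\Sb(\nn\ve)\cdot\nn\ve+\eps|\nn^4\ve|^2+\Xi+\tfrac12s|\ve|^2\big)=0.
\end{equation}
This bounds $\ve$ in $L^2(0,T;X)$. Thus $\vr$ is bounded from below, $\ve$ is bounded in $L^\infty L^2$, and the solution extends to $[0,T]$. Moreover, $\Div\T$ and $\vr(\ve\cdot\nn)\ve$ are bounded in $L^2(Q)$, independently of $k$. The choice $\we=\pp_t\ve$ then bounds $\pp_t\ve$ in $L^2(Q)$ and $\ve$ in $L^\infty(0,T;X)$. By the Aubin--Lions lemma, a subsequence of the velocities converges in $C([0,T];C^1)$ as $k\to\infty$. We obtain a solution of \eqref{ap1}--\eqref{apen} with $U$ Lipschitz on $\overline Q$.

By \eqref{apen} and \eqref{korn}, with $C$ independent of $\eps$ and $\delta$,
\begin{equation}\label{est}
\sup_t\int_\Omega(\vr|\ve|^2+E)+\int_Q\big(|\nn\ve|^2+\eps|\nn^4\ve|^2+\vr\xi+\delta\vr^{\gamma+\theta}\big)\le C.
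\end{equation}
Finally, take $\we=\varphi\ve$ in \eqref{ap2}, where $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$. The hyperviscosity contributes a nonnegative term and a remainder bounded by
\[
C_\varphi\,\eps\int_0^T\norm{\nn^4\ve}_2\norm{\ve}_{W^{3,2}}
\le C_\varphi\,\eps\int_0^T\norm{\nn^4\ve}_2^{\frac53}\norm{\nn\ve}_2^{\frac13}\le C_\varphi\,\eps^{\frac16}.
\]
Up to this error, we therefore have weakly
\begin{equation}\label{aploc}
\pp_t\big(\tfrac12\vr|\ve|^2+E\big)+\Div\big((\tfrac12\vr|\ve|^2+E)\ve-\T\ve\big)+\Sb(\nn\ve)\cdot\nn\ve+\Xi+\tfrac12s|\ve|^2\le0.
\end{equation}

\subsection{Limit $\eps\to0$}\label{secomp}
This subsection is devoted to the proof of the following statement.

\begin{proposition*}
Let $\eps_n\to0$ and $\delta_n\to\delta\in[0,1]$, and let $(U_n,\ve_n)$ be the corresponding solutions from Section~\ref{secgal}. Suppose that $\vr_n$ is bounded in $L^m(Q)$. Then, for a subsequence, $\ve_n\wc\ve$ in $L^2(0,T;W_0^{1,2})$, $\vr_n\to\vr$ a.e.\ in $Q$, and $\B_n\to\B\in\cO$ a.e.\ in $\{\vr>0\}$. With the initial values \eqref{data}, the limit satisfies weakly
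\begin{gather}
\pp_t\vr+\Div(\vr\ve)=-s,\qquad \pp_t(\vr\ve)+\Div(\vr\ve\otimes\ve-\T)=-s\ve,\label{lim1}\\
\pp_tg(U)+\Div(g(U)\ve)=g'(U)\cdot F(U,\nn\ve)+g(U)\Div\ve\quad\text{for }g\in C^1_c(\cU).\label{lim2}
\end{gather}
The first equation in \eqref{lim1} holds on $[0,T)\times\R^3$.
\end{proposition*}

We pass to subsequences without relabelling.

\subsubsection{Weak limits}
By (A3) and \eqref{est}, the sequence
\begin{equation}\label{threehalf}
\vr_n^{2/3}(\psi+|\K|)(\B_n)\quad\text{is bounded in }L^{\frac32}(Q).
\end{equation}
Since $m>\frac43\gamma>4$, it follows that $E_n:=E(U_n)$ and $\M_n:=\M(U_n)$ are bounded in $L^q(Q)$ for some $q>\frac43$. The energy fluxes
\begin{equation}\label{flux}
(E_n+|\M_n|)|\ve_n|\quad\text{and}\quad\vr_n|\ve_n|^3\quad\text{are equi-integrable in }Q.
\end{equation}
Indeed, $E_n|\ve_n|$ is the product of $E_n^{2/3}$, bounded in $L^{3q/2}(Q)$, and $E_n^{1/3}|\ve_n|$, bounded in $L^2(Q)$. The remaining part of $|\M_n||\ve_n|$ in \eqref{growth} is the product of $(\vr_n\xi(\B_n))^{1/2}$, bounded in $L^2(Q)$, and $\vr_n^{1/2}|\ve_n|$, bounded in $L^\infty L^2\cap L^2L^3\subset L^{8/3}(Q)$. For the last flux, write
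\[
\vr_n|\ve_n|^3=(\vr_n|\ve_n|^2)^\alpha\vr_n^{1-\alpha}|\ve_n|^{3-2\alpha}
\]
with $\alpha$ slightly above $\frac12$. Then $3-2\alpha<2$ and $\alpha+\frac{1-\alpha}\gamma+\frac{3-2\alpha}6<1$, so H\"older's inequality gives a bound in a space better than $L^1(Q)$.

Let $\bar\vr$ and $\ve$ be weak limits of $\vr_n$ and $\ve_n$, and put $\we_n:=\ve_n-\ve$. The sequences $\vr_n$ and $\vr_n\ve_n$ are bounded in $L^\infty L^\gamma$ and $L^\infty L^{3/2}$, and their time derivatives are bounded in $L^{4/3}(0,T;(W_0^{4,2})^*)$. Hence $\vr_n\to\bar\vr$ in $C([0,T];(W_0^{1,3/2})^*)$ and $\vr_n\ve_n\to\bar\vr\ve$ in $L^2(0,T;(W_0^{1,2})^*)$. This gives
\begin{equation}\label{wsmall}
\int_Q\vr_n|\we_n|^2\to0,\qquad\int_Q\bar\vr\,|\we_n|^2\to0.
\end{equation}
The first limit follows by expanding the square. The second follows from the first, as $|\we_n|^2$ is bounded in $L^1(0,T;W_0^{1,3/2})$.

Let $\cU^*=\cU\cup\{*\}$ be the one-point compactification of $\cU$. The point $*$ stands for vacuum: there we give $\vr$, $\vr\psi$, $\vr\K$ and $\vr\xi$ the value $0$. This defines $E$, $\M$, $\Xi$ and $W$ at $*$, and the inequalities in \eqref{growth} and \eqref{W} remain true. The sequence $(U_n,\nn\ve_n)$ generates a Young measure on $\cU^*\times\R^{3\times3}$, whose averages we denote by $\av{h}=\av{h(U,\G)}(t,x)$. We use three standard facts \cite[Chapter~6]{Ped}:
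\begin{itemize}
\item if $h$ is continuous and $h(U_n,\nn\ve_n)$ is equi-integrable, then $h(U_n,\nn\ve_n)\wc\av h$ in $L^1(Q)$;
\item if $h\ge0$ is lower semicontinuous, then $\liminf\int_Q\varphi\,h(U_n,\nn\ve_n)\ge\int_Q\varphi\av h$ for bounded $\varphi\ge0$;
\item if the first marginal is a Dirac mass a.e., then $U_n$ converges in measure in $\cU^*$.
\end{itemize}
We have $\av\G=\nn\ve$ and $\av{|\G|^2}\in L^1(Q)$, and we put
\[
\Gamma:=\av{|\G-\nn\ve|^2}.
\]

Let $g$ be one of $\vr$, $\vr^{1+\theta}$, $E$, $\M$, or the negative part of $\vr^\theta(E+p)$. These functions need not be continuous at $*$. However, $g(U_n)$ is equi-integrable, and by \eqref{threehalf}
\[
\lim_{\tau\to0}\ \sup_n\int_{\{\vr_n<\tau\}}|g(U_n)-g(*)|=0.
\]
The sets $\{\vr\ge\tau,\ E\le N\}$ are compact in $\cU$. So $g-g(*)$ can be cut off to an element of $C_c(\cU)$ with an arbitrarily small $L^1$ error, uniformly along the sequence and, by lower semicontinuity, for the Young measure. Together with \eqref{wsmall}, this shows that
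\begin{equation}\label{tame}
g(U_n)\wc\av g\ \text{ in }L^1(Q),\qquad (g(U_n)-g(*))\,|\we_n|\to0\ \text{ in measure}.
\end{equation}
In particular $\bar\vr=\av\vr$. We set $\bar E:=\av E$, $\bar s:=\av s$ and $\bar\T:=\Sb(\nn\ve)+\av\M$.

The products $s_n\ve_n$, $E_n\ve_n$, $\M_n\ve_n$, $\vr_n\ve_n\otimes\ve_n$ and $\vr_n|\ve_n|^2\ve_n$ are equi-integrable. By \eqref{tame} and Vitali's theorem on each set $\{|\ve|\le N\}$, their weak limits are $\bar s\ve$, $\bar E\ve$, $\av\M\ve$, $\bar\vr\ve\otimes\ve$ and $\bar\vr|\ve|^2\ve$. Thus
\begin{equation}\label{mv1}
\pp_t\bar\vr+\Div(\bar\vr\ve)=-\bar s,\qquad\pp_t(\bar\vr\ve)+\Div(\bar\vr\ve\otimes\ve-\bar\T)=-\bar s\ve,
\end{equation}
the first equation holding on $[0,T)\times\R^3$. From \eqref{ap1} we get, for $g\in C_c^1(\cU)$,
\begin{equation}\label{mv2}
\pp_t\av g+\Div(\av g\ve)=\av{g'(U)\cdot F(U,\G)+g(U)\tr\G}.
\end{equation}

The viscous flux in \eqref{aploc} may leave a defect, since \eqref{wsmall} says nothing about $\we_n$ in vacuum. Let $\je$ be a weak$^*$ limit, in the space of measures on $\overline Q$, of
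\[
\je_n:=\Sb(\nn\ve_n)\we_n-\nu\big((\we_n\cdot\nn)\we_n-\we_n\Div\we_n\big).
\]
In \eqref{aploc}, expand $\Sb(\nn\ve_n)\cdot\nn\ve_n$ around $\nn\ve$ and apply \eqref{korn} to $\we_n$. Use lower semicontinuity for $|\nn\we_n|^2$ and for the nonnegative parts of $\Xi$. On $\{|\ve|\le N\}$, use $|\ve_n|^2\ge2\ve_n\cdot\ve-|\ve|^2$ in the last term, and let $N\to\infty$ afterwards. With $\bar e:=\frac12\bar\vr|\ve|^2+\bar E$, the result is
\begin{equation}\label{mv3}
\begin{gathered}
\pp_t\bar e+\Div(\bar e\ve-\bar\T\ve-\je)+\cD+\tfrac12\bar s|\ve|^2\le0,\\
\cD:=\Sb(\nn\ve)\cdot\nn\ve+\nu\Gamma+\av\Xi\in L^1(Q).
\end{gathered}
\end{equation}
Because the approximate data converge strongly, the initial values in \eqref{mv1}--\eqref{mv3} are given by $\ve_0$ and the Dirac mass at $U_0$, where $U_0:=*$ on $\{\vr_0=0\}$.

\subsubsection{The chain rule along the flow}
For $f\in L^\infty(Q)$ and $h\in L^1(Q)$, we write $D_tf\le h$ if $\pp_tf+\Div(f\ve)\le h+f\Div\ve$ holds weakly with a given bounded initial value, and similarly for equalities. For instance, \eqref{mv2} reads
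\begin{equation}\label{obs}
D_t\av g=\av{g'(U)\cdot F(U,\G)+g(U)\tr(\G-\nn\ve)}.
\end{equation}

Let $\eta$ be the cube of a nonnegative function in $C_c^\infty(B_1(0))$, with $\int\eta=1$. Then $|\nn\eta|\le C\eta^{2/3}$. We write $\eta_r:=r^{-3}\eta(\cdot/r)$, and $[f]:=f*\eta_r$ for the convolution in space. The commutator lemma \cite[Lemma~II.1]{DL} states that
\begin{equation}\label{comm}
[\Div(f\ve)]-\Div([f]\ve)\to0\quad\text{in }L^1(0,T;L^1_{\rm loc})\text{ as }r\to0,\quad\text{if }f\in L^2(Q).
\end{equation}
We also need a fact about functions of time alone. Let $f$ be absolutely continuous, and let a bounded $y$ satisfy $y'\le h+\sigma$ weakly with initial value $y_0$, where $h$ is integrable and $\sigma\ge0$ is a measure. If $\Psi\in C^1$ and $0\le\pp_y\Psi(f,y)\le\omega(f)$ with $\omega$ continuous, then
\begin{equation}\label{oned}
\Psi(f,y)'\le\pp_f\Psi\cdot f'+\pp_y\Psi\,h+\omega(f)\sigma
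\end{equation}
weakly with initial value $\Psi(f(0),y_0)$. To see this, extend $f$ and $y$ to $t<0$ by their initial values, mollify $y$ in time, apply the classical chain rule and pass to the limit.

\begin{lemma}\label{Lchain}
Let $f$ (vector-valued) and $y$ be bounded, with $D_tf\in L^1(Q)$ and $D_ty\le h$. If $\Psi\in C^1$ is nondecreasing in $y$, then $D_t\Psi(f,y)\le\pp_f\Psi\cdot D_tf+\pp_y\Psi\,h$, with initial value $\Psi(f_0,y_0)$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $\pp_t[y]+\ve\cdot\nn[y]\le h_r$ with $h_r\to h$ in $L^1(0,T;L^1_{\rm loc})$, and the analogous equality holds for $[f]$. Apply \eqref{oned} for fixed $x$ with $\sigma=0$, integrate in $x$ and let $r\to0$.
\end{proof}

Since $\bar\vr\in L^2(Q)$, the same argument applies to \eqref{mv1}. It shows that
\[
\zeta:=\frac{\bar\vr}{1+\bar\vr}\qquad\text{satisfies}\qquad D_t\zeta=-\frac{\bar\vr\Div\ve+\bar s}{(1+\bar\vr)^2}\in L^1(Q).
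\]
We use the representative of $\zeta$ that is weakly continuous from $[0,T]$ to $L^2$.

\subsubsection{Removal of the kinetic energy}
The next lemma is a truncated form of the inequality $D_t\bar E\le\av{W(U,\nn\ve)}-\nu\Gamma$. Its point is that $W$ is evaluated at the mean gradient $\nn\ve$. The fluctuation $\G-\nn\ve$ enters only through the dissipative term $\nu\Gamma$.

\begin{lemma}\label{Lfree}
For every $N\ge1$ there are $y\in L^\infty(Q)$ and $h\in L^1(Q)$ such that $D_ty\le h$, $y\ge\min\{\bar E,N\}$, and
\[
y=\bar E,\quad h=\av{W(U,\nn\ve)}-\nu\Gamma\qquad\text{a.e.\ in }\{\bar\vr\ge\tfrac1N,\ \bar E\le N\}.
\]
Moreover, $y$ is a function of $(\bar\vr,\bar E)$, and its initial value is the same function of $(\vr_0,E(U_0))$.
\end{lemma}

\begin{proof}
Take $\Lambda\in C^1(\R)$ with $0\le\Lambda'\le1$, $\Lambda(z)=z$ for $z\le N$ and $\Lambda(z)=N+1$ for $z\ge N+2$. Take $\omega\in C^1(\R;[0,1])$ with $\omega(z)=0$ for $z\le\frac1{N+2}$ and $\omega(z)=1$ for $z\ge\frac1{N+1}$. Put
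\[
\Psi(z_1,z_2):=N+1+\omega(z_1)(\Lambda(z_2)-N-1),
\]
and
\[
H:=\bar\T\cdot\nn\ve-\bar E\Div\ve-\cD=\av{W(U,\nn\ve)}-\nu\Gamma.
\]
We define $y:=\Psi(\zeta,\bar E)$ and $h:=\pp_1\Psi(\zeta,\bar E)D_t\zeta+\omega(\zeta)\Lambda'(\bar E)H$. By \eqref{growth} and the inequalities of Jensen and Cauchy--Schwarz,
\begin{equation}\label{kappa}
\bar\vr^3\le C\bar E,\qquad\bar E+|\bar\T|\le C\bar E^{\frac13}\kappa^{\frac12},\qquad
\kappa:=\bar E^{\frac43}+\av{\vr\xi}+|\nn\ve|^2\in L^1(Q).
\end{equation}
Hence $h\in L^1(Q)$, and only the inequality $D_ty\le h$ needs proof. Constants below may depend on $N$.

\smallskip
\emph{Step 1: the averaged balance.} Fix $x$ with $\dist(x,\pp\Omega)>r$. By \eqref{mv1}, $[\bar\vr]$ and $[\bar\vr\ve]$ are absolutely continuous in time. Where $[\bar\vr]>0$, set
\[
\ue:=\frac{[\bar\vr\ve]}{[\bar\vr]},\qquad
Y:=[\bar e]-\tfrac12[\bar\vr]|\ue|^2=\int\big(\tfrac12\bar\vr|\ve-\ue|^2+\bar E\big)\eta_r.
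\]
In such integrals the variable is $x'$, the kernel is evaluated at $x-x'$, and $\ue=\ue(t,x)$ and $\ve(x)=\ve(t,x)$ are constants. For any derivative $\pp$ in $t$ or $x$,
\[
\pp Y=\pp[\bar e]-\ue\cdot\pp[\bar\vr\ve]+\tfrac12|\ue|^2\pp[\bar\vr].
\]
We insert \eqref{mv1} and \eqref{mv3}, tested by $\eta_r(x-\cdot)$. The absorption terms add up to $-\frac12\int\bar s|\ve-\ue|^2\eta_r\le0$, and we obtain
\begin{equation}\label{Y}
\pp_tY+\ve(x)\cdot\nn Y\le H_r+\sigma_x.
\end{equation}
Here $\sigma_x(dt):=\int|\nn\eta_r(x-x')|\,|\je|(dt,dx')$ is a measure in time, and
\[
H_r:=\int\Big(\bar\T(\ve-\ue)-\big(\tfrac12\bar\vr|\ve-\ue|^2+\bar E\big)(\ve-\ve(x))\Big)\cdot\nn\eta_r-[\cD].
\]
Since $[\zeta]\le[\bar\vr]$, the function $y_r:=\Psi([\zeta],Y)$ equals $N+1$ wherever $[\bar\vr]\le\frac1{N+2}$. It is thus defined also where $[\bar\vr]=0$, and it is Lipschitz in $x$. By \eqref{oned},
\begin{equation}\label{yr}
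\pp_ty_r+\ve\cdot\nn y_r\le\pp_1\Psi\,\big(\pp_t[\zeta]+\ve\cdot\nn[\zeta]\big)+\omega([\zeta])\Lambda'(Y)H_r+\omega([\zeta])\sigma_x.
\end{equation}
We test this by a fixed $0\le\varphi\in C_c^\infty([0,T)\times\Omega)$ and let $r\to0$.

\smallskip
\emph{Step 2: pointwise limits.} For a.e.\ $(t,x)$, the point $x$ is a Lebesgue point of $\bar\vr(t)$ in $L^3$, of $\bar E(t)$ and $\bar\T(t)$ in $L^{6/5}$, and of $\zeta(t)$ and $\cD(t)$ in $L^1$. Also, functions in $W^{1,2}(\R^3)$ are a.e.\ differentiable in the $L^6$ sense \cite[Section~6.1.2]{EG}:
\[
\Big(\fint_{B_r(x)}|\ve(x')-\ve(x)-\nn\ve(x)(x'-x)|^6\,dx'\Big)^{\frac16}=o(r).
\]
If $\bar\vr(t,x)=0$ at such a point, then $\omega([\zeta])=\omega'([\zeta])=0$ for small $r$. Otherwise $\ue-\ve(x)=O(r)$, so the kinetic terms in $Y$ and $H_r$ are $O(r^2)$. In the other terms of $H_r$ we may replace $\bar E$ and $\bar\T$ by their values at $x$, and $\ve$ by its Taylor polynomial, with an error $o(1)$. As $\int\nn\eta_r=0$ and $\int(x'-x)\otimes\nn\eta_r=\I$, we get
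\[
Y\to\bar E,\qquad H_r\to H.
\]
Thus $y_r\to y$ a.e.\ and boundedly. The initial values converge as well, by Lebesgue's differentiation theorem for $\vr_0$, $\vr_0\ve_0$, $\vr_0|\ve_0|^2$ and $E(U_0)$. By \eqref{comm}, the first term on the right of \eqref{yr} tends to $\pp_1\Psi(\zeta,\bar E)D_t\zeta$ in $L^1(0,T;L^1_{\rm loc})$.

\smallskip
\emph{Step 3: a majorant.} Suppose that $\omega([\zeta])\Lambda'(Y)\ne0$. Then $[\bar\vr]\ge\frac1{N+2}$ and $Y\le N+2$, so
\[
\int\bar\vr|\ve-\ue|^2\eta_r+[\bar E]+[\bar\vr^3]\le C.
\]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator in space. The Sobolev--Poincar\'e inequality and the bound $|\ve(x)-\fint_{B_r(x)}\ve|\le Cr\mathcal M|\nn\ve|(x)$ give
\[
d_r:=\frac1r\Big(\fint_{B_r(x)}|\ve-\ve(x)|^6\Big)^{\frac16}\le C\Big(\fint_{B_r(x)}|\nn\ve|^2\Big)^{\frac12}+C\mathcal M|\nn\ve|(x).
\]
By H\"older's inequality, $|\ue-\ve(x)|\le Crd_r$. Using $|\nn\eta|\le C\eta^{2/3}$, \eqref{kappa} and H\"older's inequality again, we find
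\begin{align*}
\int\bar\vr|\ve-\ue|^2|\ve-\ve(x)||\nn\eta_r|&\le C\Big(\int\bar\vr|\ve-\ue|^2\eta_r\Big)^{\frac12}[\bar\vr^3]^{\frac16}\,rd_r^2,\\
\int(\bar E+|\bar\T|)\big(|\ve-\ue|+|\ve-\ve(x)|\big)|\nn\eta_r|&\le C[\bar E]^{\frac13}\Big(\fint_{B_r(x)}\kappa\Big)^{\frac12}d_r.
\end{align*}
Consequently, for $r\le1$,
\[
\omega([\zeta])\Lambda'(Y)|H_r|\le C\fint_{B_r(x)}(\kappa+|\cD|)+C(\mathcal M|\nn\ve|)^2.
\]
The right-hand side converges in $L^1(\supp\varphi)$. By Step~2 and Vitali's theorem, the second term on the right of \eqref{yr} tends to $\omega(\zeta)\Lambda'(\bar E)H$ in this space.

\smallskip
\emph{Step 4: the defect $\je$ does not contribute.} The tested last term of \eqref{yr} is at most $C\int a_r\,d|\je|$, with the continuous function
\[
a_r(t,x'):=\frac1r\fint_{B_r(x')}\omega([\zeta](t,x))\,dx.
\]
We have $|\je_n|\le C(|\nn\ve_n|+|\nn\ve|)|\we_n|$. The Cauchy--Schwarz inequality and Fubini's theorem therefore yield
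\begin{equation}\label{jest}
\Big(\int a_r\,d|\je|\Big)^2\le C\liminf_{n\to\infty}\int_0^TJ_r(t,\we_n(t))\,dt,
\end{equation}
where
\[
J_r(t,\we):=\frac1{r^2}\int_{\R^3}\omega([\zeta](t,x))\Big(\fint_{B_r(x)}|\we|^2\Big)dx.
\]
The set $\mathcal K:=\{\we\in W_0^{1,2}(\Omega):\norm{\nn\we}_2\le1\}$ is compact in $L^2$. Let $\Pi_n$ be the image of the measure $\norm{\nn\we_n(t)}_2^2\,dt$ under $t\mapsto(t,\we_n(t)/\norm{\nn\we_n(t)}_2)$. A subsequence of $\Pi_n$ converges weakly$^*$ to a finite measure $\Pi$ on $[0,T]\times\mathcal K$. For every $J(t,\we)$ that is continuous on $[0,T]\times L^2$ and quadratic in $\we$,
\[
\int_0^TJ(t,\we_n(t))\,dt=\int J\,d\Pi_n\to\int J\,d\Pi.
\]
Since $\zeta$ is bounded and weakly continuous in time, this applies to $J_r$ and to $J=\int\zeta(t)|\we|^2$. The latter choice and \eqref{wsmall} show that $\zeta(t)\we=\boldsymbol0$ a.e.\ in $\R^3$, for $\Pi$-a.e.\ $(t,\we)$.

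Fix such a pair. If $\omega([\zeta](t,x))\ne0$, then $\zeta(t)>0$, and hence $\we=\boldsymbol0$, on a fixed proportion of $B_r(x)$. Poincar\'e's inequality gives
\[
J_r(t,\we)\le C\int_{\R^3}\omega([\zeta](t,x))\Big(\fint_{B_r(x)}|\nn\we|^2\Big)dx\le C.
\]
As $r\to0$, the middle integral tends to $\int\omega(\zeta(t))|\nn\we|^2$. This is zero, because $\nn\we=0$ a.e.\ on $\{\we=\boldsymbol0\}$. By dominated convergence $\int J_r\,d\Pi\to0$. In view of \eqref{jest}, the last term of \eqref{yr} vanishes in the limit, and $D_ty\le h$ follows.
\end{proof}

\subsubsection{Absence of oscillations}
Let $\cA\subset Q$ be the set where the first marginal of the Young measure is a Dirac mass at a point of $\cU$. On $\cA$, we denote that point by $U(t,x)=(\vr,\B)(t,x)$. The next lemma says that a particle cannot leave $\cA$ while its state remains in a compact subset of $\cU$.

\begin{lemma}\label{Lsub}
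For every $0\le\chi\in C_c^1(\cU)$ we have, with initial value $\chi(U_0)$,
\[
D_t\big(\one_\cA\,\chi(U)\big)\ge\one_\cA\,\chi'(U)\cdot F(U,\nn\ve).
\]
\end{lemma}

\begin{proof}
Choose $d>0$ so small that the closed $2d$-neighbourhood of $\supp\chi$ lies in $\cU$, and take $\chi_0\in C_c^\infty(\cU;[0,1])$ equal to $1$ there. Let $\Phi$ be given by \eqref{Phi}, with $\Phi(*,V)=E(*)$. For $V\in\supp\chi$,
\begin{equation}\label{coerc}
\begin{aligned}
\Phi(U,V)&=|U-V|^2&&\text{if }|U-V|\le d,\\
\Phi(U,V)&\ge cE(U)\ge c&&\text{for all other }U\in\cU^*.
\end{aligned}
\end{equation}
We write $\Phi(\cdot,V)=E+g_V$, where
\[
g_V(U):=\chi_0(U)\big(|U-V|^2-E(U)\big)
\]
is a polynomial in $V$ with coefficients in $C_c^2(\cU)$. Define
\[
V:=\av{\chi_0U},\qquad Z:=\av{\Phi(\cdot,V)}=\bar E+\av{g_V}\ge0.
\]

\emph{Step 1: truncation.} Take $N\ge1+\max\chi_0E$ so large that $\vr\ge2/N$ on $\supp\chi_0$. With $y$ from Lemma~\ref{Lfree}, put $\tilde Z:=y+\av{g_V}$. We claim that
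\begin{equation}\label{same}
\min\{Z,\tilde Z\}<\tfrac12\quad\Longrightarrow\quad\bar E<N,\quad\bar\vr\ge\tfrac1N,\quad\tilde Z=Z.
\end{equation}
Indeed, $\av{g_V}\ge1-N$, so $\bar E\ge N$ would give $Z,\tilde Z\ge1$. Thus $\bar E<N$, whence $y\ge\bar E$ and $Z=\min\{Z,\tilde Z\}<\frac12$. Since $E\ge1$, we get $\av{\chi_0}>\frac12$. Therefore $\bar\vr\ge\frac1N$ and $y=\bar E$. The same implication holds for the initial values.

\smallskip
\emph{Step 2: a Gronwall inequality.} Write $\A:=\nn\ve(t,x)$. By Lemmas~\ref{Lchain} and~\ref{Lfree} and by \eqref{obs}, $D_t\tilde Z\le\tilde h$ for some $\tilde h\in L^1(Q)$. Since $F$ is affine in $\G$, on $\{Z<\frac12\}$ we have
\begin{equation}\label{htilde}
\begin{split}
\tilde h={}&\av{W(U,\A)+g_V'(U)\cdot F(U,\A)}-2\av{\chi_0(U)(U-V)}\cdot D_tV\\
&+\av{\Xb_V(U)\cdot(\G-\A)}-\nu\Gamma.
\end{split}
\end{equation}
The matrix function $\Xb_V\in C_c^1(\cU)$ is defined by
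\[
\Xb_V(U)\cdot\G=g_V'(U)\cdot(F(U,\G)-F(U,0))+g_V(U)\tr\G.
\]
We estimate \eqref{htilde} at points where $V\in\supp\chi$. First,
\begin{equation}\label{mean}
|\av{\chi_0(U)(U-V)}|=|V|\av{1-\chi_0}\le CZ,\qquad|D_tV|\le C(1+\av{|\G|}),
\end{equation}
which takes care of the second term. Next, for all $U\in\cU^*$,
\begin{multline*}
W(U,\A)+g_V'(U)\cdot F(U,\A)\\
\le2\chi_0(U)(U-V)\cdot F(V,\A)+C(1+|\A|^2)\Phi(U,V).
\end{multline*}
For $|U-V|\le d$, the left-hand side equals $2(U-V)\cdot F(U,\A)$ by \eqref{W}, and $F(\cdot,\A)$ is Lipschitz there with constant $C(1+|\A|)$. For other $U$, the bound follows from \eqref{W} and \eqref{coerc}. After averaging and using \eqref{mean}, the first term of \eqref{htilde} is at most $C(1+|\A|^2)Z$. Finally, $\av{\G-\A}=0$, and $|\Xb_V(U)-\Xb_V(V)|^2\le C\Phi(U,V)$ by \eqref{coerc}. Hence
\[
\av{\Xb_V(U)\cdot(\G-\A)}=\av{(\Xb_V(U)-\Xb_V(V))\cdot(\G-\A)}\le CZ+\nu\Gamma.
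\]
Altogether,
\begin{equation}\label{gron}
\tilde h\le C(1+\av{|\G|^2})Z\qquad\text{a.e.\ in }\{Z<\tfrac12,\ V\in\supp\chi\}.
\end{equation}

\emph{Step 3: the zero set of $Z$.} Let $\Theta\in C^1(\R)$ be nonincreasing, with $\Theta=1$ on $(-\infty,0]$ and $\Theta=0$ on $[1,\infty)$. For $0<\tau<\frac12$, apply Lemma~\ref{Lchain} to $-\chi(V)\Theta(\tilde Z/\tau)$. By \eqref{same} and \eqref{gron},
\[
D_t\big(\chi(V)\Theta(Z/\tau)\big)\ge\Theta(Z/\tau)\chi'(V)\cdot D_tV-C(1+\av{|\G|^2})\one_{\{0<Z<\tau\}}.
\]
Letting $\tau\to0$, we obtain by dominated convergence
\[
D_t\big(\chi(V)\one_{\{Z=0\}}\big)\ge\one_{\{Z=0\}}\chi'(V)\cdot D_tV.
\]
The set $\{Z=0,\ V\in\supp\chi\}$ coincides with the part of $\cA$ where $U\in\supp\chi$. On it, $V=U$, and $D_tV=F(U,\nn\ve)$ by \eqref{obs}. For the same reason, the initial value is $\chi(U_0)$.
\end{proof}

It remains to show that $\cA$ carries all the mass. By Hardy's inequality, $\ve/\dist(\cdot,\pp\Omega)\in L^2(Q)$. Cutting off near $\pp\Omega$, we may therefore use test functions $0\le\varphi\in C_c^\infty([0,T))$ in Lemma~\ref{Lsub}:
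\begin{equation}\label{integ}
-\int_\cA\chi(U)\varphi'\ge\varphi(0)\int_\Omega\chi(U_0)+\int_\cA\big(\chi'(U)\cdot F(U,\nn\ve)+\chi(U)\Div\ve\big)\varphi.
\end{equation}
Take $\chi=b(\vr)\Theta_k(\B)$, where $0\le b\in C_c^1((0,\infty))$ and $\Theta_k:=\Theta(\psi/k-1)$, $k\ge1$. By \eqref{key},
\[
\Theta_k'\cdot(\cL(\nn\ve)\B-\cR)=\tfrac1k\Theta'(\psi/k-1)(\K\cdot\nn\ve-\xi).
\]
This vanishes unless $k\le\psi\le2k$, so (A3) implies
\begin{equation}\label{cut}
(1+|\B|)\,\big|\Theta_k'\cdot(\cL(\nn\ve)\B-\cR)\big|\le C(1+\xi+|\nn\ve|^2)\one_{\{\psi\ge k\}}.
\end{equation}
As $|b(\vr)|\le C\min\{1,\vr\}$, the product of \eqref{cut} with $b(\vr)$ tends to zero in $L^1(\cA)$. Thus \eqref{integ} holds with $\chi=b(\vr)$.

Next take $b(\vr)=\vr\,\iota_k(\vr)$, where $\iota_k\in C_c^1((0,\infty);[0,1])$, $\iota_k=1$ on $[1/k,k]$ and $|z\iota_k'(z)|\le C$. Since $\bar\vr\Div\ve$ and $\bar s$ are integrable, the limit $k\to\infty$ gives
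\[
-\int_\cA\bar\vr\varphi'\ge\varphi(0)\int_\Omega\vr_0-\int_\cA\bar s\varphi.
\]
By \eqref{mv1}, equality holds when $\cA$ is replaced by $Q$. Subtracting, we find $-\int_{Q\setminus\cA}\bar\vr\varphi'\le0$. Nonincreasing $\varphi$ now show that $\bar\vr=0$ a.e.\ in $Q\setminus\cA$.

The first marginal is therefore a Dirac mass almost everywhere, located at $*$ outside $\cA$. Hence $U_n\to U$ in measure on $\cA$, while $\vr_n\to0$ in $L^1(Q\setminus\cA)$. We set $\vr:=0$ and $\B:=\B_\sharp$ outside $\cA$. Then \eqref{mv1} and \eqref{mv2} become \eqref{lim1} and \eqref{lim2}, and the Proposition is proved.

\subsection{Limit $\delta\to0$}
Fix $\delta\in(0,1]$. By \eqref{est}, the approximate densities are bounded in $L^{\gamma+\theta}(Q)$ as $\eps\to0$. The Proposition gives a solution $(U_\delta,\ve_\delta)$ of \eqref{lim1}, which inherits \eqref{est} (without the term containing $\eps$) and \eqref{threehalf}. Because $m<\gamma+\theta$, the densities converge to $\vr_\delta$ strongly in $L^m(Q)$ along the chosen subsequence.

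\subsubsection{Pressure estimate independent of $\delta$}
We drop the index $\delta$ and follow the classical argument of \cite{Lions,FNP}. Let $\mathcal B$ be the Bogovski\u\i\ operator, a right inverse of the divergence on functions with zero mean. For $1<q<\infty$, it is bounded from $L^q$ to $W_0^{1,q}$, and it maps the elements of $(W^{1,q'})^*$ that vanish on constants boundedly to $L^q$ \cite[Theorem~10.11]{FN}. Put
\[
\we:=\mathcal B\Big(\vr^\theta-\fint_\Omega\vr^\theta\Big).
\]
Since $2\theta<\gamma$, the functions $\vr^\theta$ and $\nn\we$ are bounded in $L^\infty L^{\gamma/\theta}\subset L^\infty L^2$, and $\we$ is bounded in $L^\infty L^6$. Renormalizing the first equation of \eqref{lim1} by means of \eqref{comm}, we get on $(0,T)\times\R^3$
\[
\pp_t\vr^\theta+\Div(\vr^\theta\ve)=\vr^\theta\big((1-\theta)\Div\ve-\theta\delta\vr^\theta\big).
\]
The bracket is bounded in $L^2(Q)$. The properties of $\mathcal B$ and Sobolev's embedding thus bound $\pp_t\we$ in $L^2L^q$, where $\frac1q=\frac\theta\gamma+\frac16$. By \eqref{theta}, $\frac{1+\theta}\gamma+\frac13\le1$, and H\"older's inequality yields
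\[
\norm{\vr\ve\cdot\we}_{L^\infty L^1}+\int_Q\big(\vr|\ve||\pp_t\we|+\vr|\ve|^2|\nn\we|+s|\ve||\we|+|\nn\ve||\nn\we|\big)\le C.
\]
For the elastic stress we use \eqref{threehalf} and the inequality $1+3\theta\le\gamma+\theta$ from \eqref{theta}:
\[
\int_Q\vr|\K||\nn\we|\le C\norm{\vr^{\frac13}\nn\we}_{L^3(Q)}\le C\norm{\vr}_{L^{\gamma+\theta}(Q)}^{\theta+\frac13}.
\]
We already know that $\vr\in L^{\gamma+\theta}(Q)$. Hence, by density, $\we$ multiplied by a cut-off in time is an admissible test function in the momentum equation. Removing the cut-off and using (A1), we arrive at
\[
c\norm{\vr}_{L^{\gamma+\theta}(Q)}^{\gamma+\theta}\le C+\int_Qp(\vr)\vr^\theta\le C+C\norm{\vr}_{L^{\gamma+\theta}(Q)}^{\theta+\frac13}.
\]
Therefore $\norm{\vr_\delta}_{L^m(Q)}\le C_0$, with $C_0$ independent of $\delta$.

For $\delta_n:=1/n$, the strong convergence in $L^m(Q)$ allows us to choose $\eps_n\le1/n$ such that the corresponding approximate density has norm at most $C_0+1$ in $L^m(Q)$. We apply the Proposition to this sequence, now with $\delta=0$. The limit $(\vr,\ve,\B)$ satisfies (i) and (iii) of the Definition. By \eqref{est} it lies in the required spaces, and $\vr\in L^m(Q)$.

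\subsubsection{The equation for $\B$ and the energy inequality}
Insert the components of $b(\vr)\Theta_k(\B)\B$, with $b\in C_c^1((0,\infty))$, into \eqref{eqg}. By \eqref{cut}, the term containing $\Theta_k'$ tends to zero in $L^1(Q)$ as $k\to\infty$. By (A3),
\[
\sqrt\vr\,\B\in L^2(Q),\qquad\vr\cR(\B)\in L^1(Q),\qquad\vr_0\B_0\in L^1(\Omega),
\]
so the other terms converge by dominated convergence. This proves \eqref{eqB} for compactly supported $b$. For a general $b$ as in (ii), use $b\iota_k$ and the same majorants.

If $|\B|^3\le C(1+\xi)$, then $\vr^2|\B|^2\le\vr|\B|^3+\vr^4\in L^1(Q)$, because $m>4$. In this case the last limit passage also works for $b(\vr)=\vr$.

Finally, integrate \eqref{apen} over $(0,t)$ and use $\Xi\ge\vr\xi-C\delta_n$. The energies $\frac12\vr_n|\ve_n|^2+E_n$ converge weakly in $L^1(Q)$ to $\frac12\vr|\ve|^2+E$, their initial values converge in $L^1(\Omega)$, and the two dissipation terms are lower semicontinuous. Multiplying by an arbitrary bounded nonnegative function of $t$, integrating and letting $n\to\infty$, we obtain \eqref{EN} for almost all $t$. The Theorem is proved. \qed

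\end{document}
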